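\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{{\bf K}}
\newcommand{\cc}{{\bf c}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\d}{{\rm d}}
\newcommand{\su}{\sum_{\rm used}}

\begin{document}

\title{Sharp conditions and rates for the self-similar behaviour of non-local diffusion equations with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
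\maketitle

\begin{abstract}
Ducrot and Genadot proved that the solutions of a linear non-local diffusion equation with time delay are asymptotically Gaussian if the delay is bounded, the jumps have a second moment and the coefficients converge exponentially fast. We allow arbitrary delays and, under a sharp condition on the convergence of the coefficients, find the necessary and sufficient condition on the kernel for their conclusion. We then show that the Gaussian behaviour survives for measurable coefficients that do not converge at all. Under third moments and non-degeneracy it holds with the optimal rate $t^{-1/2}$, uniformly over convex sets and, for spread out kernels, in total variation. Finally, when the delay has a finite mean, and with no moment condition on the jumps, we prove that the limit profiles at all scales are those of an equation without delay. The finite mean cannot be dispensed with.
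\end{abstract}

\section{Introduction}

Convolution equations such as
$$
\partial_t u(t,x)=\int_{\R^N}\left[u(t,x-z)-u(t,x)\right]J(\d z)
$$
describe particles or individuals that move by instantaneous jumps. For large times their solutions resemble the heat kernel when $J$ has a second moment, and a fractional heat kernel for suitable heavy tailed $J$; see Chasseigne, Chaves and Rossi \cite{CCR} and Ignat and Rossi \cite{IR}. If jumps take time, the arrival term has to be evaluated in the past. Parabolic behaviour for a delayed equation of this kind was found by Laurent, Rider and Reed \cite{LRR}, and a general theorem is due to Ducrot and Genadot \cite{DG}. Our purpose is to determine when this behaviour holds, how fast it sets in, and what replaces it when it fails.

Set $S=(-\infty,0]\times\R^N$, write $\zeta=(\theta,z)$ for its points, and let $\mathcal P$ be the set of probability measures on $\R^N$ with the narrow topology. Given a measurable family $(Q_t)_{t\ge0}$ of positive measures on $S$ with $0<\bar\lambda:=\sup_tQ_t(S)<\infty$, we study
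\begin{equation}\label{eq}
\begin{cases}
\displaystyle\partial_tu(t,\d x)=\int_S\left[u(t+\theta,\d x-z)-u(t,\d x)\right]Q_t(\d\theta,\d z),\quad t>0,\\
u=u^0\text{ on }(-\infty,0],\qquad u^0\in\mathcal C((-\infty,0];\mathcal P).
\end{cases}
\end{equation}
A solution is a map $u\in\mathcal C(\R;\mathcal P)$ that satisfies the equation once it is integrated in time and against bounded continuous functions. Uniqueness follows from Gronwall's lemma, and the solution is constructed in Section \ref{sec:proba}. The main case is the following one.

\begin{assumption}\label{ASS}
One has $Q_t(\d\zeta)=\alpha(t,\zeta)Q(\d\zeta)$, where $Q$ is any probability measure on $S$ and $\alpha$ is a Borel function with $0<\alpha_-\le\alpha\le\alpha_+<\infty$.
\end{assumption}

Given a Borel function $\alpha_\infty:S\to[\alpha_-,\alpha_+]$, we put
$$
\E(t)=\int_0^t\|\alpha(s,\cdot)-\alpha_\infty\|_{L^\infty(Q)}\,\d s,\qquad \Gamma=\int_S|\theta|\,\alpha_\infty\,\d Q,
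$$
and, whenever the integrals converge,
\begin{equation}\label{KD}
\K=\frac1{1+\Gamma}\int_Sz\,\alpha_\infty\,\d Q,\qquad
D=\frac1{1+\Gamma}\int_S(z+\theta\K)(z+\theta\K)^T\alpha_\infty\,\d Q.
\end{equation}
We write $[\mu]_{\cc,b}$ for the image of a measure $\mu$ under $x\mapsto(x-\cc)/b$, $\|\mu\|$ for its total variation norm, $\hat\mu(\xi)=\int e^{i\xi\cdot x}\mu(\d x)$ for its Fourier transform, and $\N(m,\Sigma)$ for a possibly degenerate Gaussian law.

The main theorem of \cite{DG} asserts that $[u(t)]_{\K t,\sqrt t}\to\N(0,D)$. It assumes that $Q$ is carried by $[-1,0]\times\R^N$, that $z\in L^2(Q)$, and that $\alpha=\alpha(t,\theta)$ is continuous and tends to $\alpha_\infty$ uniformly at an exponential rate, so that $\E$ is bounded. Our first result identifies all the kernels for which this conclusion is true. A family is called tight as $t\to\infty$ if it is tight along every sequence $t_n\to\infty$.

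\begin{theorem}[Self-similar behaviour]\label{T1}
Let Assumption \ref{ASS} hold with $\E(t)=o(\sqrt t)$. The following statements are equivalent.
\begin{itemize}
\item[(a)] For every $u^0$ there is a centring $\cc(t)$ such that $[u(t)]_{\cc(t),\sqrt t}$ is tight as $t\to\infty$.
\item[(b)] One has $\theta,z\in L^1(Q)$ and $z+\theta\K\in L^2(Q)$.
\item[(c)] The quantities $\Gamma,\K,D$ are finite, and $[u(t)]_{\K t,\sqrt t}\to\N(0,D)$ for every $u^0$.
\end{itemize}
The equivalence is false if $o(\sqrt t)$ is replaced by $O(\sqrt t)$.
\end{theorem}

When $\zeta\in L^2(Q)$, what fails beyond this threshold is only the choice of the centre and of the covariance. To correct them, let $m$ and $\Sigma$ vanish on $(-\infty,0]$ and solve the linear delay differential equations
\begin{equation}\label{mS}
m'(t)=\int_SW\,\d Q_t,\qquad \Sigma'(t)=\int_S\left[WW^T+\Sigma(t+\theta)-\Sigma(t)\right]\d Q_t,
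\end{equation}
where $W(t,\zeta)=z+m(t+\theta)-m(t)$. Set $g(t)=\N(m(t),\Sigma(t))$ and, for $t\geq1$,
$$
\Lambda(t)=\frac1{\sqrt t}+\sup_{s\ge0}\int_S|\zeta|^2\min\left(1,\frac{|\zeta|}{\sqrt t}\right)\d Q_s .
$$
The condition $\Lambda(t)\to0$ says that $|\zeta|^2$ is uniformly integrable for $(Q_s)$. Under Assumption \ref{ASS} it simply means $\zeta\in L^2(Q)$. The next theorem needs neither that assumption nor any convergence of $Q_t$. It covers, for instance, moving discrete delays $Q_t=\delta_{-r(t)}\otimes J_t$.

\begin{theorem}[Gaussian behaviour for arbitrary coefficients]\label{T2}
Assume that $\Lambda(t)\to0$.
\begin{itemize}
\item[(i)] For every $u^0$ and every $f\in\mathcal C_b(\R^N)$,
$$
\lim_{t\to\infty}\int_{\R^N}f\left(\frac{x-m(t)}{\sqrt t}\right)\left[u(t,\d x)-g(t,\d x)\right]=0 .
$$
\item[(ii)] Suppose that $\int_S(\xi\cdot z)^2\d Q_t\ge c_1|\xi|^2$ for all $t$ and $\xi$, with $c_1>0$. If $\sup_\theta\int|x|\,u^0(\theta,\d x)<\infty$, then
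$$
\sup_{A\ {\rm convex}}|u(t,A)-g(t,A)|\le C\Lambda(t),\qquad t\ge1 .
$$
\item[(iii)] Suppose that $Q_t\ge Q_*$ for all $t$, where the $z$-marginal of the measure $Q_*$ has a convolution power that is not singular. If $\sup_\theta\int|x|\,u^0(\theta,\d x)<\infty$, then
$$
\|u(t)-g(t)\|\le C\Lambda(t),\qquad t\ge1 .
$$
\end{itemize}
Without the moment condition on $u^0$, the left hand sides in (ii) and (iii) still tend to zero.
\end{theorem}

If $\sup_t\int|\zeta|^{2+\delta}\d Q_t<\infty$ with $0<\delta\le1$, the rate is $t^{-\delta/2}$. The order $t^{-1/2}$ cannot be improved: when $u(t)$ is carried by $\mathbb Z^N$, an open slab between two lattice hyperplanes near $m(t)$ has $u(t)$-mass zero and $g(t)$-mass of that order. Under Assumption \ref{ASS}, the condition on the kernel in (iii) is also necessary, since otherwise the solution with $u^0\equiv\delta_0$ is singular at all times.

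Our third result removes all moment conditions on the jumps and deals with all scales at once. Put $F(x)=\sup_tQ_t(|\theta|>x)$ and suppose that
\begin{equation}\label{H}
\int_0^\infty F(x)\,\d x<\infty,\qquad\lim_{R\to\infty}\sup_tQ_t(|z|>R)=0 .
\end{equation}
Under Assumption \ref{ASS} this reduces to $\theta\in L^1(Q)$. We shall see that
\begin{equation}\label{h}
h(s)+\int_s^\infty h(v)\,Q_v(|\theta|\ge v-s)\,\d v=1
\end{equation}
has a unique solution $h\in L^\infty(0,\infty)$. It plays the part of the factor $1/(1+\Gamma)$. Let $\chi_b$ be the projection of $\R^N$ onto the ball $\{|x|\le b\}$, and let $m_b$ vanish on $(-\infty,0]$ and solve
\begin{equation}\label{mb}
m_b'(t)=\int_S\chi_b(W_b)\,\d Q_t,\qquad W_b(t,\zeta)=z+m_b(t+\theta)-m_b(t).
\end{equation}
We compare $u$ with the solution $\Pi_b$ of the following equation \emph{without delay}, with $\Pi_b(0)=\delta_0$:
\begin{equation}\label{Pi}
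\partial_t\Pi_b+(1-h(t))\,m_b'(t)\cdot\nabla\Pi_b=h(t)\int_S\left[\Pi_b(t,\d x-W_b)-\Pi_b(t,\d x)\right]\d Q_t .
\end{equation}

\begin{theorem}[Removal of the delay]\label{T3}
Assume \eqref{H}. Let $t_n>0$, $\cc_n\in\R^N$ and $b_n\to\infty$. For every $u^0$, the sequence $[u(t_n)]_{\cc_n,b_n}$ converges in $\mathcal P$ if and only if $[\Pi_{b_n}(t_n)]_{\cc_n,b_n}$ does, and the limits are equal. In particular every limit profile is infinitely divisible and independent of $u^0$.
\end{theorem}

The integrability of the delay is the exact limit of such a statement.

\begin{proposition}\label{P-inf}
Let Assumption \ref{ASS} hold with $\theta\notin L^1(Q)$. For every function $b(t)>0$ there is a datum $u^0$ such that no centring $\cc(t)$ makes $[u(t)]_{\cc(t),b(t)}$ tight as $t\to\infty$.
\end{proposition}

Each $\Pi_b(t)$ is a translate of a compound Poisson law, so the convergence criterion for infinitely divisible laws \cite[Theorem VII.2.9]{JS} applies to it. In the Gaussian case this gives the following criterion under Assumption \ref{ASS} alone. For $b=b(t)\to\infty$ and a matrix $D_*\geq0$, one has $[u(t)]_{\cc(t),b}\to\N(0,D_*)$ for every $u^0$ if and only if $\theta\in L^1(Q)$, $m_b(t)-\cc(t)=o(b)$, and, for all $\varepsilon>0$,
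$$
\int_0^tQ_s(|W_b|>\varepsilon b)\,\d s\to0,\qquad
\frac1{b^2}\int_0^th(s)\int_S\chi_b(W_b)\chi_b(W_b)^T\d Q_s\,\d s\to D_* .
$$
For square integrable delays, which include those of \cite{DG}, the results take a more explicit form.

\begin{corollary}\label{COR}
Let Assumption \ref{ASS} hold with $\theta\in L^2(Q)$.
\begin{itemize}
\item[(i)] If $z\in L^2(Q)$, then for $t\geq1$
$$
|m(t)-\K t|\le C(1+\E(t)),\qquad|\Sigma(t)/t-D|\le C(\Lambda(t)+\E(t)/t).
$$
In particular $[u(t)]_{m(t),\sqrt t}\to\N(0,D)$ as soon as $\E(t)=o(t)$.
\item[(ii)] If $z\notin L^2(Q)$ and $\E(t)=o(t)$, let $w$ solve
$$
(1+\Gamma)\,\partial_tw=\int_S\left[w(t,\d x-z)-w(t,\d x)\right]\alpha_\infty\,\d Q,\qquad w(0)=\delta_0 .
$$
Let $b(t)\to\infty$ and $\pi\in\mathcal P$. Then $[u(t)]_{\cc(t),b(t)}\to\pi$ for some centring if and only if the same is true of $w$.
\item[(iii)] If $z\in L^2(Q)$ and $\alpha$ is $P$-periodic in time, then $[u(t)]_{\K_*t,\sqrt t}$ tends to a centred Gaussian law, where $\K_*=P^{-1}\int_0^Ph(s)\int_Sz\,\d Q_s\,\d s$.
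\end{itemize}
\end{corollary}

By (i), one may replace $g(t)$ by $\N(\K t,Dt)$ in Theorem \ref{T2} (ii) and (iii) at the cost of a term $C\E(t)/\sqrt t$. This gives a rate in the theorem of \cite{DG} itself. By (ii), the stable profiles of the equation without delay carry over to \eqref{eq}.

Let us place these results among earlier ones. When $Q_t$ does not depend on time and the delay is integrable, the representation of Section \ref{sec:proba} makes $u(t)$ essentially the law of a cumulative process. The central limit theorem for such processes goes back to Smith \cite{Smith}; see Janson \cite{Janson} for minimal hypotheses and Glynn and Whitt \cite{GW} for their necessity. We therefore claim no novelty for that case of Theorem \ref{T1}. Time dependent coefficients destroy the identically distributed cycles on which these works rely. The nearest theory is then that of inhomogeneous Markov chains, initiated by Dobrushin \cite{Dob}. Dolgopyat and Hafouta \cite{DH} proved a Berry--Esseen theorem for bounded functionals of uniformly elliptic chains, and Williams and Hafouta \cite{WH} treated $\phi$-mixing sequences. Here the jumps and the delays are unbounded and no uniform mixing is assumed. Time dependent renewal problems are studied by Golomoziy \cite{Gol}, by coupling with a dominating sequence, and by Cormier \cite{Cor} in the periodic case. For independent summands, bounds in terms of $\Lambda$ are classical \cite{BR}, and the condition for convergence in total variation is Prokhorov's \cite{Pro}.

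Several of our tools are classical as well: the idle times of an infinite server queue, exponential martingales \cite{JS}, Esseen's method for concentration functions \cite{Ess}, and Lindeberg's replacement argument. They are tied together by a resolvent estimate (Lemma \ref{L-res}) that asks for no regularity in time. Section \ref{sec:proba} presents this estimate together with a representation of $u$. Theorem \ref{T3} is proved in Section \ref{sec:resc}, Theorem \ref{T2} in Section \ref{sec:T2}, and Theorem \ref{T1} and Corollary \ref{COR} in Section \ref{sec:T1}. The appendices contain the proofs of Lemma \ref{L-res} and Proposition \ref{P-inf}. Positive constants $c,C$ may depend on the data, but never on time or on the scale.

\section{A backward probabilistic representation}\label{sec:proba}

In \cite{DG}, $u(t)$ is the law of a jump process with memory. We follow the history of its value at time $t$ backwards, which gives a Markov process.

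Let $\Xi$ be a Poisson point process on $(0,\infty)\times S$ with intensity $\d v\,Q_v(\d\zeta)$. The \emph{path issued from} $t>0$ moves down the time axis at unit speed. When it meets the time $v$ of a point $(v,\theta,z)$, it \emph{uses} this point and jumps to $v+\theta$. It stops on entering $(-\infty,0]$, at a position $\tau_t$. The set swept by the path is
$$
V_t=[0,t)\setminus\bigcup_{\rm used}[v+\theta,v),
$$
and a point is used exactly when its time lies in $V_t$. Let $Y_{t,s}$ be the sum of the marks $z$ of the used points with $v>s$, and let $Y_t=Y_{t,0}$. By means of a uniform variable independent of $\Xi$, we draw $U_t$ with conditional law $u^0(\tau_t)$.

\begin{proposition}
The solution $u(t)$ is the law of $Y_t+U_t$.
\end{proposition}

\begin{proof}
Call this law $\mu(t)$, extend $\mu$ by $u^0$, and put $\lambda(v)=Q_v(S)$. Conditioning on the first point met gives
$$
\mu(t)=e^{-\int_0^t\lambda}u^0(0)+\int_0^te^{-\int_v^t\lambda}\int_S\delta_z*\mu(v+\theta)\,\d Q_v\,\d v,
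$$
which is the variation of constants form of \eqref{eq}.
\end{proof}

The indicator of $V_t$ and the process $v\mapsto Y_{t,v}$ are predictable when time runs downwards. The compensation formula and the exponential formula for Poisson processes \cite[Chapter II]{JS} therefore read
\begin{gather}
\EE\su\phi(v,\zeta)=\EE\int_{V_t}\int_S\phi(v,\zeta)\,\d Q_v\,\d v,\label{comp}\\
\EE\exp\left(i\su\omega(v,\zeta)-\int_{V_t}\int_S\left(e^{i\omega(v,\zeta)}-1\right)\d Q_v\,\d v\right)=1.\label{expo}
\end{gather}
Here $\phi$ is predictable and either non-negative or integrable, and $\omega$ is a real Borel function. Adding up the increments of a locally absolutely continuous function $y$ along the path gives
\begin{equation}\label{tele}
y(t)-y(\tau_t)=\int_{V_t}y'(s)\,\d s-\su\left[y(v+\theta)-y(v)\right].
\end{equation}

In the rest of this section $F$ is integrable, and $\bar F(x)=\int_x^\infty F$. Let $0\le T<t$, and let $\sigma$ be the first position of the path in $(-\infty,T]$. By \eqref{comp},
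\begin{equation}\label{over}
\PP(\sigma<T-R)\le\int_T^\infty Q_v(|\theta|>v-T+R)\,\d v\le\bar F(R).
\end{equation}
Take $T=0$. Since $u^0([-R,0])$ is compact in $\mathcal P$, \emph{the families $(\tau_t)_{t>0}$ and $(U_t)_{t>0}$ are tight}.

Now put $p(t,s)=\PP(s\in V_t)$, with $p(t,s)=0$ for $t\le s$, and
$$
\LL y(t)=y'(t)-\int_S\left[y(t+\theta)-y(t)\right]\d Q_t .
$$

\begin{lemma}[Resolvent estimate]\label{L-res}
Let $p_0=e^{-\bar F(0)}$. There is a function $\rho\in L^1(0,\infty)$ with the following properties.
\begin{itemize}
\item[(i)] For $0\le s<t$ one has $p(t,s)\ge p_0$ and $p(t,s)=1+\int_s^tk(v,s)\,\d v$, where $|k(v,s)|\le\rho(v-s)$.
\item[(ii)] For locally bounded $f$, the solution of $\LL y=f$ that vanishes on $(-\infty,0]$ is $y(t)=\int_0^tp(t,s)f(s)\,\d s$. With $C_0=1+\|\rho\|_1$, it satisfies
$$
\|y'\|_{L^q(0,t)}\le C_0\|f\|_{L^q(0,t)},\qquad q\in\{1,\infty\},\ t>0 .
$$
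\item[(iii)] The function $h(s)=\lim_{t\to\infty}p(t,s)\in[p_0,1]$ is the unique solution of \eqref{h} in $L^\infty(0,\infty)$.
\end{itemize}
\end{lemma}

The proof is deferred to Appendix \ref{app:A}. A first consequence is a law of large numbers for $V_t$. Put $\bar\rho(R)=\int_R^\infty\rho$.

\begin{lemma}\label{L-lln}
For every bounded Borel function $f:(0,t)\to\mathbb C$ and every $R>0$,
$$
\EE\left|\int_{V_t}f-\int_0^thf\right|^2\le3R\|f\|_\infty\|f\|_1+2\bar\rho(R)\|f\|_1^2 .
$$
\end{lemma}

\begin{proof}
For $s<v<t$, the Markov property gives $\PP(s,v\in V_t)=p(t,v)p(v,s)$. The covariance of the two events is thus at most $|p(v,s)-p(t,s)|\le\min(1,\bar\rho(v-s))$ in modulus. Hence the variance of $\int_{V_t}f$ is at most $2R\|f\|_\infty\|f\|_1+\bar\rho(R)\|f\|_1^2$. Likewise $|p(t,s)-h(s)|\le\min(1,\bar\rho(t-s))$, so the mean differs from $\int_0^thf$ by at most $\min(\|f\|_1,\,R\|f\|_\infty+\bar\rho(R)\|f\|_1)$.
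\end{proof}

\section{Rescaling and identification of the limit profiles}\label{sec:resc}

Throughout this section \eqref{H} holds. We set
$$
\varepsilon_b=\sup_t\int_S\min\left(2,\frac{|z|}b\right)\d Q_t,\qquad
\gamma_b(s)=\int_S\min\left(1,\frac{|W_b|^2}{b^2}\right)\d Q_s,
$$
and $L_b(t)=\int_0^t\gamma_b$. Note that $\varepsilon_b\to0$ as $b\to\infty$. Let $\phi_\xi(x)=e^{i\xi\cdot x}-1-i\xi\cdot\chi_1(x)$, so that $|\phi_\xi(x)|\le C_\xi\min(1,|x|^2)$. Solving \eqref{Pi} by Fourier transform and using \eqref{mb}, we find
\begin{equation}\label{Pihat}
\hat\Pi_b(t,\xi/b)=\exp\left(\frac{i\xi\cdot m_b(t)}b+\int_0^th\psi_b\right),\qquad\psi_b(s)=\int_S\phi_\xi(W_b/b)\,\d Q_s .
\end{equation}

\begin{proposition}\label{P-main}
\begin{itemize}
\item[(i)] For large $b$ one has $\|m_b'\|_\infty\le2C_0b\,\varepsilon_b$. Moreover $\|\gamma_b\|_\infty\to0$ as $b\to\infty$.
\item[(ii)] For all $\xi\in\R^N$ and $L>0$,
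$$
\lim_{b\to\infty}\ \sup_{t>0:\,L_b(t)\le L}\left|\hat u(t,\xi/b)-\hat\Pi_b(t,\xi/b)\right|=0 .
$$
\item[(iii)] If $b_n\to\infty$ and one of the sequences $[u(t_n)]_{\cc_n,b_n}$, $[\Pi_{b_n}(t_n)]_{\cc_n,b_n}$ is tight, then $L_{b_n}(t_n)$ is bounded.
\end{itemize}
\end{proposition}

Theorem \ref{T3} follows at once from (iii), (ii) and L\'evy's continuity theorem, since a limit of infinitely divisible laws is infinitely divisible. We prove the proposition in three steps.

\medskip
\begin{proof}[Proof of Proposition \ref{P-main}]

\noindent{\bf Step 1: the centre.} Write $\Delta y=y(t+\theta)-y(t)$. Equation \eqref{mb} is $\LL m_b=\Phi[m_b]$, where
$$
\Phi[y](t)=\int_S\left[\chi_b(z+\Delta y)-\Delta y\right]\d Q_t .
$$
Since $0\le p\le1$ and $|\Phi[y]-\Phi[\tilde y]|(t)\le4\bar\lambda\sup_{[0,t]}|y-\tilde y|$, the Picard iterates $y_0=0$, $y_{j+1}=\LL^{-1}\Phi[y_j]$ converge locally uniformly to the unique solution $m_b$. Next,
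$$
|\chi_b(z+\Delta y)-\Delta y|\le\min(2b,|z|)+(|\Delta y|-b)_+ .
$$
Hence $\|y'\|_\infty\le\delta b$ implies $\|\Phi[y]\|_\infty\le b\varepsilon_b+\delta b\bar F(1/\delta)$. Take $\delta=2C_0\varepsilon_b$, the case $\varepsilon_b=0$ being trivial. For large $b$ one has $2C_0\bar F(1/\delta)\le1$, and Lemma \ref{L-res} (ii) shows that the iteration preserves the bound $\|y'\|_\infty\le\delta b$. So $m_b$ satisfies it too. Finally $\gamma_b\le\int\min(1,|W_b|/b)\,\d Q_s\le\varepsilon_b+\delta\bar F(0)$, which proves (i).

\medskip
\noindent{\bf Step 2: comparison of the Fourier transforms.} By \eqref{tele} and \eqref{mb},
$$
Y_t-m_b(t)=\su W_b-\int_{V_t}\int_S\chi_b(W_b)\,\d Q_s\,\d s .
$$
With $\omega=\xi\cdot W_b/b$, formula \eqref{expo} becomes
$$
\EE\exp\left(i\xi\cdot\frac{Y_t-m_b(t)}b-\int_{V_t}\psi_b\right)=1 .
$$
If $L_b(t)\le L$, both $\int_{V_t}\psi_b$ and $\int_0^th\psi_b$ are bounded by $C_\xi L$. Using \eqref{Pihat}, we deduce
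$$
\left|\EE e^{i\xi\cdot Y_t/b}-\hat\Pi_b(t,\xi/b)\right|\le e^{2C_\xi L}\,\EE\left|\int_{V_t}\psi_b-\int_0^th\psi_b\right| .
$$
As $\|\psi_b\|_\infty\to0$ and $\|\psi_b\|_{L^1(0,t)}\le C_\xi L$, Lemma \ref{L-lln} shows that the right hand side tends to zero uniformly in such $t$. Since $(U_t)$ is tight, (ii) follows.

\medskip
\noindent{\bf Step 3: loss of mass when $L_b$ is large.} For $\mu\in\mathcal P$, let $I(\mu)$ be the average of $|\hat\mu(\xi)|$ over a standard Gaussian vector $\xi$. This functional is convex and translation invariant, and it is bounded away from zero on tight families. If $\mu$ is a compound Poisson law with L\'evy measure $\nu$, we claim that
\begin{equation}\label{conc}
I(\mu)\le C\ell^{-1/2},\qquad\ell:=\int\min(1,|x|^2)\,\nu(\d x).
\end{equation}
We argue as in \cite{Ess}. Put $q(x)=\min(1,|x|)$. Jensen's inequality for the probability measure $q^2\nu/\ell$ gives
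$$
|\hat\mu(\xi)|\le\int\exp\left(-\ell\,\frac{1-\cos(\xi\cdot x)}{q(x)^2}\right)\frac{q(x)^2\nu(\d x)}\ell .
$$
The law of $\xi\cdot x$ modulo $2\pi$ has a density bounded by $C/q(x)$, and $\int_{-\pi}^\pi e^{-\ell(1-\cos y)/q^2}\d y\le Cq\ell^{-1/2}$. This proves \eqref{conc}. As $h\ge p_0$, we obtain
\begin{equation}\label{conc2}
I([\Pi_b(t)]_{0,b})\le CL_b(t)^{-1/2},
\end{equation}
which is enough for the second sequence in (iii).

For the first one, suppose that $L_{b_n}(t_n)\to\infty$ along a subsequence. Fix $L,R>0$ and choose $T_n<t_n$ with $L_{b_n}(T_n)=L$. By (i), for large $n$ we have $T_n>R$ and $L/2\le L_{b_n}\le L$ on $[T_n-R,T_n]$. Let $\sigma$ be the first position in $(-\infty,T_n]$ of the path issued from $t_n$. The Markov property gives $u(t_n)=\EE[\delta_{Y_{t_n,T_n}}*u(\sigma)]$, so by \eqref{over}
$$
I([u(t_n)]_{\cc_n,b_n})\le\bar F(R)+\sup_{T_n-R\le s\le T_n}I([u(s)]_{0,b_n}).
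$$
By (ii), dominated convergence and \eqref{conc2}, the upper limit of the right hand side is at most $\bar F(R)+CL^{-1/2}$. Since $R$ and $L$ are arbitrary, the left hand side tends to zero, which excludes tightness.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{sec:T2}

We now assume $\Lambda(t)\to0$. Then $\sup_s\int|\zeta|^2\d Q_s<\infty$, so \eqref{H} holds and $\bar F(x)\le C/(1+x)$. The function $\Lambda$ is non-increasing and $\Lambda(t/2)\le\sqrt2\Lambda(t)$.

Equations \eqref{mS} read $\LL m=\int z\,\d Q_t$ and $\LL\Sigma=\int WW^T\d Q_t$. By Lemma \ref{L-res}, $m$ is Lipschitz continuous, hence $|W|\le C|\zeta|$, hence $\Sigma$ is Lipschitz continuous. Also $\Sigma(t)$ is non-negative definite.

The hypothesis on the kernel in (iii) implies that in (ii), which we call \emph{ellipticity}. Under ellipticity we fix $R\ge1$ such that $\int_{|\zeta|\le R}(\xi\cdot z)^2\d Q_s\ge c_1|\xi|^2/2$ for all $s$ and $\xi$. We then have
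\begin{equation}\label{ell}
\Sigma(t)\ge c\,t\,{\rm Id},\qquad t\ge0 .
\end{equation}
Indeed, let $|\xi|=1$ and $e(s)=\int(\xi\cdot W)^2\d Q_s$. Then $(\xi\cdot m')^2\le\bar\lambda e$, and the definition of $W$ gives
$$
c_1/2\le2e(s)+2\bar\lambda^2R\int_{(s-R)_+}^se .
$$
Integrating, we get $\int_0^te\ge ct$, and $\xi^T\Sigma(t)\xi\ge p_0\int_0^te$ by Lemma \ref{L-res}.

\subsection{The defect of the Gaussian approximation}

Let
$$
\RR(s)=\int_S\left[\delta_z*g(s+\theta)-g(s)\right]\d Q_s-\partial_sg(s),
$$
where $g=\delta_0$ on $(-\infty,0]$. Adding up the increments of $e^{i\xi\cdot Y_{t,s}}\hat g(s,\xi)$ along the path and using \eqref{comp}, we obtain the Duhamel formula
\begin{equation}\label{duh}
\EE e^{i\xi\cdot Y_t}-\hat g(t,\xi)=\EE\int_{V_t}e^{i\xi\cdot Y_{t,s}}\,\hat\RR(s,\xi)\,\d s .
\end{equation}
We measure smoothness at scale $\sqrt t$ by $M_t(f)=\max_{|\beta|\le6}t^{|\beta|/2}\|\partial^\beta f\|_{L^1}$.

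\begin{lemma}\label{L-def}
For almost all $s>0$ and all $t\ge1$,
$$
|\hat\RR(s,\xi/\sqrt t)|\le C(1+|\xi|^6)\frac{\Lambda(t)}t,\qquad\|f*\RR(s)\|\le CM_t(f)\frac{\Lambda(t)}t .
$$
Under ellipticity one also has $\|\RR(s)\|\le C\Lambda(s)/s$ for almost all $s\ge4$.
\end{lemma}

\begin{proof}
Put $B=\Sigma(s+\theta)-\Sigma(s)$, so that $|B|\le C|\zeta|$. For $y\in[0,1]$ let $g_y=\N(m(s)+yW,\Sigma(s)+y^2B)$. Then $g_0=g(s)$ and $g_1=\delta_z*g(s+\theta)$. By \eqref{mS}, $\RR(s)=\int r\,\d Q_s$ with
\begin{equation}\label{r1}
\hat r=\hat g_1-\hat g_0\left(1+i\xi\cdot W-\tfrac12(\xi\cdot W)^2-\tfrac12\xi^TB\xi\right).
\end{equation}
This is the remainder of the second order Taylor expansion of $y\mapsto\hat g_y$. Writing $\omega_y=i\xi\cdot W-y\,\xi^TB\xi$, we therefore have
\begin{equation}\label{r2}
\hat r=\frac12\int_0^1(1-y)^2\left(\omega_y^3-3\omega_y\,\xi^TB\xi\right)\hat g_y\,\d y .
\end{equation}
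The polynomial in $\xi$ appearing here has only monomials of degree between $3$ and $6$, with coefficients bounded by $C(|\zeta|^2+|\zeta|^3)$. Using \eqref{r2} for $|\zeta|\le\sqrt t$ and \eqref{r1} otherwise, we get
$$
\|f*r\|\le CM_t(f)\times\begin{cases}(|\zeta|^2+|\zeta|^3)\,t^{-3/2}&\text{if }|\zeta|\le\sqrt t,\\|\zeta|^2\,t^{-1}&\text{if }|\zeta|>\sqrt t.\end{cases}
$$
The same bound holds for $|\hat r(\xi/\sqrt t)|$, with $1+|\xi|^6$ in place of $M_t(f)$. Integration against $Q_s$ gives the first two estimates.

For the last one, take $t=s$ and let the derivatives fall on the Gaussian laws. By \eqref{ell}, $M_s(g_0)\le C$. If $|\zeta|\le\sqrt s\le s/2$, the covariance of $g_y$ is a convex combination of $\Sigma(s)$ and $\Sigma(s+\theta)$, so $M_s(g_y)\le C$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
By \eqref{duh}, Lemma \ref{L-def} and the tightness of $(U_t)$, one has $\hat u(t,\xi/\sqrt t)-\hat g(t,\xi/\sqrt t)\to0$ for every $\xi$. Any sequence $t_n\to\infty$ has a subsequence along which $\Sigma(t)/t$ converges. Along it, $[u(t)]_{m(t),\sqrt t}$ and $[g(t)]_{m(t),\sqrt t}$ have the same limit in $\mathcal P$.
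\end{proof}

\subsection{Regularity properties}

To get a rate from \eqref{duh} we need the law of $Y_{t,s}$ to be smooth at scale $\sqrt t$ when $s\le t/2$. Assume ellipticity. In case (iii), enlarge $R$ so that the $z$-marginal $J_*$ of the restriction of $Q_*$ to $\{|\zeta|\le R\}$ still has a non-singular convolution power. Fix a probability density $\kappa$ in the Schwartz class with $\hat\kappa$ supported in $\{|\xi|\le1/R\}$.

\begin{lemma}\label{L-reg}
For large $t$ there are a $\sigma$-field $\G$, an event $E\in\G$ and a random vector $\eta$, with conditional law $\nu$ given $\G$, such that:
\begin{itemize}
\item[(i)] $U_t$ is $\G$-measurable, and so are $\{s\in V_t\}$ and $Y_{t,s}-\eta$ for $0\le s\le t/2$;
\item[(ii)] $\PP(E^c)\le Ct^{-1}\log t$;
\item[(iii)] $M_t(\kappa*\nu)\le C$ on $E$;
\item[(iv)] under the hypothesis of Theorem \ref{T2} (iii), $\|\nu-\kappa*\nu\|\le Ct^{-1/2}$ on $E$.
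\end{itemize}
\end{lemma}

\begin{proof}

\noindent{\bf Step 1: isolated jumps.} Call \emph{windows} the intervals $I_j=[2jR,2(j+1)R]$ contained in $[t/2,t]$. A point $(v,\zeta)$ is \emph{short} if $|\zeta|\le R$ and $v$ lies in the open upper half of a window. Its interval $[v+\theta,v]$ then lies in the interior of that window. A window is \emph{good} if it contains at most one short point of $\Xi$ and meets the interval of no other point of $\Xi$.

Let $\eta$ be the sum of the marks $z$ of the short points in good windows. Let $\G$ be generated by the set of good windows, by all the remaining points of $\Xi$, and by the uniform variable that defines $U_t$. A short point in a good window is always used, and deleting it changes the path only inside that window. This gives (i).

The short points of the different windows form independent Poisson processes, independent of the other points. Hence $\nu$ is the convolution, over the good windows, of
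$$
\nu_j=\frac{\delta_0+J_j}{1+J_j(\R^N)},
$$
where $J_j$ is the $z$-marginal of the intensity of the short points in $I_j$.

\medskip
\noindent{\bf Step 2: the number of good windows.} Let $E_j$ be the event that the interval of no point of $\Xi$ meets $I_j$. On $E_j$ the window is good, and $\PP(E_j)\ge e^{-2R\bar\lambda-\bar F(0)}$. For $j<l$, the covariance of $E_j$ and $E_l$ is at most the intensity of the points whose interval meets both windows. This is at most
$$
\bar F(2R(l-j-1))\le C/(l-j).
$$
So $\sum_j{\bf 1}_{E_j}$ has mean at least $2ct$ and variance at most $Ct\log t$. Let $n$ be the number of good windows and $E=\{n\ge ct\}$. Chebyshev's inequality gives (ii).

\medskip
\noindent{\bf Step 3: smoothness.} Let $\varphi_j$ be the Fourier transform of $\nu_j$ recentred at its mean. Since $J_j(\R^N)\le R\bar\lambda$, the choice of $R$ gives, for $|\xi|\le1/R$,
$$
1-|\varphi_j(\xi)|^2\ge c\int(1-\cos(\xi\cdot z))\,J_j(\d z)\ge c|\xi|^2 .
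$$
As $\nu_j$ is carried by the ball of radius $R$, we also have $|\nabla\varphi_j(\xi)|\le C|\xi|$, and the derivatives of $\varphi_j$ of any fixed order are bounded. By Leibniz' rule, for $|\beta|\le6$ the function
$$
\xi\mapsto\xi^\beta\,\hat\kappa(\xi/\sqrt n)\prod_{j\ {\rm good}}\varphi_j(\xi/\sqrt n)
$$
and its derivatives up to order $N$ are bounded by $Ce^{-c|\xi|^2}$. The inequality $\|f\|_{L^1}\le C\|\hat f\|_{H^N}$ and a change of scale give $M_n(\kappa*\nu)\le C$, whence (iii).

\medskip
\noindent{\bf Step 4: the spread out case.} Some power $J_*^{*l}$ dominates a non-zero continuous function, as one sees by convolving a bounded part of an absolutely continuous component with itself. Since $\nu_j\ge cJ_*$, any convolution of $l$ of the $\nu_j$ dominates $\varepsilon\vartheta$. Here $\varepsilon\in(0,1)$ is fixed, and $\vartheta$ is a fixed probability density which is the square of a smooth compactly supported function. Hence $\nu$ is a mixture of translates of $\vartheta^{*M}$, where $M$ is binomial with parameters $\lfloor n/l\rfloor$ and $\varepsilon$.

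For a fixed $M\ge1$, let $Z_1,\dots,Z_M$ be independent with density $\vartheta$. Then $\nabla\vartheta^{*M}$ is the density of the vector measure
$$
A\mapsto\EE\left[\frac1M\sum_{i=1}^M\frac{\nabla\vartheta}{\vartheta}(Z_i)\,{\bf 1}_A(Z_1+\dots+Z_M)\right].
$$
The variables $(\nabla\vartheta/\vartheta)(Z_i)$ are centred and square integrable, so $\|\nabla\vartheta^{*M}\|_{L^1}\le CM^{-1/2}$. Thus $\|\vartheta^{*M}-\kappa*\vartheta^{*M}\|\le C(1+M)^{-1/2}$ for all $M\ge0$. Averaging over the binomial law gives (iv).
\end{proof}

\subsection{Rates of convergence}

\begin{proof}[Proof of Theorem \ref{T2} (ii) and (iii)]
We may take $t$ large. Let $\mu_t$ be the law of $Y_t$. By \eqref{duh},
$$
\kappa*(\mu_t-g(t))=\int_0^t\EE\left[{\bf 1}_{\{s\in V_t\}}\,\delta_{Y_{t,s}}*\kappa*\RR(s)\right]\d s .
$$
By the last estimate of Lemma \ref{L-def}, the times $s\ge t/2$ contribute at most $C\Lambda(t)$ in norm. For $s\le t/2$, conditioning on $\G$ bounds the norm of the integrand by $\EE\|\kappa*\nu*\RR(s)\|$. By Lemmas \ref{L-def} and \ref{L-reg}, the norm inside this expectation is at most $C\Lambda(t)/t$ on $E$. It is always at most $\|\kappa*\RR(s)\|\le C/(1+s)$. Therefore
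$$
\|\kappa*(\mu_t-g(t))\|\le C\Lambda(t)+Ct^{-1}(\log t)^2\le C\Lambda(t).
$$
Next put $\Lambda_0(t)=\EE\min(1,|U_t|/\sqrt t)$. This tends to zero by tightness, and it is $O(t^{-1/2})$ under the moment condition on $u^0$. Conditioning on $\G$ again,
$$
\|\kappa*(u(t)-\mu_t)\|\le\EE\|(\delta_{U_t}-\delta_0)*\kappa*\nu\|\le C\Lambda_0(t)+2\PP(E^c).
$$
We have thus shown that $d_t:=u(t)-g(t)$ satisfies
\begin{equation}\label{smooth}
\|\kappa*d_t\|\le C(\Lambda(t)+\Lambda_0(t)).
\end{equation}

In case (iii), Lemma \ref{L-reg} gives $\|u(t)-\kappa*u(t)\|\le Ct^{-1/2}$, and \eqref{ell} gives the same bound for $g(t)$. Together with \eqref{smooth} this proves (iii).

For (ii) we use the usual smoothing argument. Let $\Delta=\sup|d_t(A)|$ over convex Borel sets, and choose $r$ with $\int_{|y|\le r}\kappa=3/4$. The standard Gaussian measure of the $\varepsilon$-neighbourhood of the boundary of a convex set is at most $C_N\varepsilon$ \cite[Section 3]{BR}. For convex $A$, let $A^+$ be its closed $r$-neighbourhood and let $A^-$ be the set of points at distance more than $r$ from its complement. Both are convex. For $|y|\le r$ we have $A^--y\subset A\subset A^+-y$, and these sets differ only within distance $2r$ of $\partial A$. By \eqref{ell},
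$$
\pm d_t(A^\pm-y)\ge\pm d_t(A)-Ct^{-1/2},\qquad|y|\le r .
$$
For $|y|>r$ the left hand side is at least $-\Delta$. Integration against $\kappa$ yields $\|\kappa*d_t\|\ge\frac34|d_t(A)|-\frac14\Delta-Ct^{-1/2}$. Hence $\Delta\le2\|\kappa*d_t\|+Ct^{-1/2}$, and \eqref{smooth} ends the proof.
\end{proof}

\section{Proof of Theorem \ref{T1} and Corollary \ref{COR}}\label{sec:T1}

Assumption \ref{ASS} is now in force. We begin with two computations, valid when $\theta\in L^1(Q)$. First, $\LL(t_+)=1+\int\min(|\theta|,t)\,\d Q_t$. If $\E(t)=o(t)$, Lemma \ref{L-res} (ii) gives $t=(1+\Gamma)\EE|V_t|+o(t)$. Lemma \ref{L-lln} with $f=1/t$ then yields
\begin{equation}\label{dens}
\frac1t\int_0^th\to\frac1{1+\Gamma},\qquad\frac{|V_t|}t\to\frac1{1+\Gamma}\ \text{ in probability}.
\end{equation}
Second, suppose that $z\in L^1(Q)$ too, and put $\bar W=z+\theta\K$ and $\tilde m(t)=m(t)-\K t_+$. Since $\int\bar W\alpha_\infty\d Q=\K$,
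\begin{equation}\label{Lm}
\LL\tilde m(t)=\int_S\bar W\,(\alpha(t,\cdot)-\alpha_\infty)\,\d Q+\K\int_S(|\theta|-t)_+\d Q_t .
\end{equation}
Whatever the growth of $\E$, Lemma \ref{L-res} (ii) gives
\begin{equation}\label{mL1}
|\tilde m(t)|\le\|\tilde m'\|_{L^1(0,t)}\le C\left(\E(t)+\int_0^t\bar F\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Clearly (c) implies (a).

\medskip
\noindent{\bf Step 1: (b) implies (c).} By \eqref{tele} with $y(s)=\K s$,
$$
Y_t-\K t+\K\tau_t=\su\bar W-\K|V_t| .
$$
So \eqref{expo} gives $\EE\exp\big(i\xi\cdot(Y_t-\K t+\K\tau_t)/\sqrt t-\int_{V_t}\psi\big)=1$, where
\begin{align*}
\psi(s)&=\int_S\left(e^{i\xi\cdot\bar W/\sqrt t}-1\right)\d Q_s-\frac{i\xi\cdot\K}{\sqrt t}\\
&=-\frac{1+\Gamma}{2t}\,\xi^TD\xi+o(t^{-1})+O\left(t^{-1/2}\|\alpha(s,\cdot)-\alpha_\infty\|_{L^\infty(Q)}\right)
\end{align*}
uniformly in $s$. By \eqref{dens} and $\E(t)=o(\sqrt t)$, the variable $\int_{V_t}\psi$ is uniformly bounded and tends to $-\frac12\xi^TD\xi$ in probability. Since $(\tau_t)$ and $(U_t)$ are tight, (c) follows.

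\medskip
\noindent{\bf Step 2: (a) implies (b).} Proposition \ref{P-inf} shows that $\theta\in L^1(Q)$, so \eqref{H} holds. Let $t\to\infty$ through the integers, with $b=\sqrt t$ and $\K_t=m_b(t)/t$. By Proposition \ref{P-main}, $L_b(t)\le C$ and $\|m_b'\|_\infty=o(b)$.

Fix $R>0$. For large $t$ we have $|W_b|\le b$ on $\{|\zeta|\le R\}$, and uniformly on this set
$$
\frac1t\int_0^tW_b(s,\zeta)\,\d s=z-\frac1t\int_{t+\theta}^tm_b(s)\,\d s=z+\theta\K_t+o(1).
$$
Jensen's inequality in the variable $s$ therefore gives
$$
\limsup_{t\to\infty}\int_{|\zeta|\le R}|z+\theta\K_t|^2\,\d Q\le\limsup_{t\to\infty}\frac{L_b(t)}{\alpha_-}\le C,
$$
with $C$ independent of $R$. If $\theta=0$ $Q$-almost everywhere, this is (b). Otherwise it forces $\K_t$ to be bounded, and any limit point $\K'$ satisfies $z+\theta\K'\in L^2(Q)$. In particular $z\in L^1(Q)$.

It remains to see that $\K'=\K$. Now $b\varepsilon_b$ is bounded, so $|W_b|\le C|\zeta|$. Hence $\LL(m_b-m)=\int[\chi_b(W_b)-W_b]\,\d Q_s$ tends to zero uniformly in $s$, and $m_b(t)-m(t)=o(t)$. By \eqref{mL1}, $m(t)/t\to\K$, so $\K_t\to\K$.

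The last assertion of the theorem is proved in Remark \ref{R-sharp} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
Here $\bar F$ is integrable, because $\theta\in L^2(Q)$.

(i) The bound on $m$ is \eqref{mL1}. Since $W-\bar W=\tilde m(s+\theta)-\tilde m(s)+\K(|\theta|-s)_+$, it also gives
$$
\int_0^t|W-\bar W|\,\d s\le C|\theta|\left(1+\E(t)+\min(|\theta|,t)\right).
$$
Moreover, at time $s$, $\LL(\Sigma-Dt_+)$ equals
$$
\int_S(WW^T-\bar W\bar W^T)\,\d Q_s+\int_S(\bar W\bar W^T+\theta D)(\alpha-\alpha_\infty)\,\d Q+D\int_S(|\theta|-s)_+\d Q_s .
$$
Its norm in $L^1(0,t)$ is thus at most
$$
C\left(1+\E(t)+\int_S|\zeta|^2\min(|\zeta|,t)\,\d Q\right)\le C(\E(t)+t\Lambda(t)).
$$
Lemma \ref{L-res} (ii) gives the bound on $\Sigma$, and Theorem \ref{T2} (i) gives the convergence.

(ii) Let $b=b(t)$ and $\ell(t)=t\int\min(1,|z|^2/b^2)\,\d Q$. Since $z\notin L^2(Q)$, we have $t/b^2=o(\ell(t))$. By the Cauchy--Schwarz inequality, for every $R$,
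$$
t\varepsilon_b^2\le CR^2t/b^2+C\,Q(|z|>R)\,\ell(t).
$$
So $t\varepsilon_b^2=o(\ell(t))$, and Proposition \ref{P-main} (i) gives
\begin{equation}\label{Wz}
\int_0^t\int_S\frac{|W_b-z|^2}{b^2}\,\d Q_s\,\d s=o(\ell(t)).
\end{equation}
By Minkowski's inequality, $c\ell(t)\le L_b(t)\le C\ell(t)$ for large $t$. If either of the two convergences in the statement holds, these quantities are bounded as $t\to\infty$, by Proposition \ref{P-main} (iii) or by \eqref{conc}. Since $|\phi_\xi(x+y)-\phi_\xi(x)|\le C_\xi|y|(\min(1,|x|)+|y|)$, we deduce from \eqref{Wz}, \eqref{dens} and $\E(t)=o(t)$ that
$$
\int_0^th\psi_b=\frac t{1+\Gamma}\int_S\phi_\xi(z/b)\,\alpha_\infty\,\d Q+o(1).
$$
The exponential of the main term is the Fourier transform of a translate of $[w(t)]_{0,b}$. We conclude by \eqref{Pihat} and Proposition \ref{P-main} (ii).

(iii) Put $f(s)=\int z\,\d Q_s$. By \eqref{comp}, $m(t)=\int_0^tp(t,s)f(s)\,\d s=\EE Y_t$. The Markov property at level $nP$ and periodicity give $m(nP+t)=m(t)+\EE\,m(nP+\tau_t)$. Now $m$ is Lipschitz continuous, and $\EE|\tau_t|\le\int_0^\infty\bar F$ by \eqref{over}. So $n\mapsto m(nP)$ is additive up to a bounded error, and $m$ stays at bounded distance from a linear function. The slope is $\K_*$, because $m(t)=\int_0^thf+o(t)$ and $h$ is periodic.

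Finally, $m'(t)=f(t)+\int_0^tk(t,t-x)f(t-x)\,\d x$, where $k(t+P,s+P)=k(t,s)$ and $|k(t,t-x)|\le\rho(x)$. So $m'(s+nP)$ converges as $n\to\infty$. By dominated convergence, so does $\int WW^T\d Q_{s+nP}$. Since $\Sigma(t)=\int_0^th(s)\int WW^T\d Q_s\,\d s+o(t)$, the ratio $\Sigma(t)/t$ converges, and Theorem \ref{T2} (i) applies.
\end{proof}

\begin{remark}\label{R-sharp}
Take $N=1$, $Q=\delta_{(-1,1)}$, $\alpha_\infty=1$ and $\alpha=1+(1+t)^{-1/2}$. Then $\E(t)\le2\sqrt t$, and (b) holds with $\K=1/2$ and $D=1/8$. By \eqref{Lm}, $\LL\tilde m=\frac12(1+t)^{-1/2}$ for $t\ge1$, so $m(t)-t/2\ge p_0\sqrt t-C$. By Corollary \ref{COR} (i), statement (c) fails.
\end{remark}

\begin{remark}
If $Q(z\ne0)>0$, the condition $\zeta\in L^2(Q)$ of Theorem \ref{T2} is necessary for (a) to hold for all $\alpha$ allowed by Assumption \ref{ASS}. Indeed, Theorem \ref{T1} gives $\zeta\in L^1(Q)$, and we may choose a time independent $\alpha$ with $\K\ne0$. The coefficient $2\alpha$ has a different drift $\K'$. Both $z+\theta\K$ and $z+\theta\K'$ lie in $L^2(Q)$, hence so do $\theta$ and $z$.
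\end{remark}

\appendix

\section{A non-autonomous delay differential equation}\label{app:A}

\begin{proof}[Proof of Lemma \ref{L-res}]
(i) The points with $v+\theta\le s<v$ have total intensity at most $\bar F(0)$. If there is none, then $s\in V_t$. Hence $p(t,s)\ge p_0$. Conditioning on the first point met by the path gives $p(t,s)=1+\int_s^tk(v,s)\,\d v$, with
$$
k(t,s)=\int_S\left[p(t+\theta,s)-p(t,s)\right]\d Q_t .
$$

To bound $k$, note that $V_t$ depends only on the times and delays of the points with $\theta\ne0$. We may realise these from a Poisson process of points $(v,y)$ with Lebesgue intensity on $\R\times(0,\bar\lambda)$. For $v>0$ we give the point $(v,y)$ the delay
$$
r_v(y)=\inf\{x\ge0:\,Q_v(|\theta|>x)\le y\}\ \le\ r(y):=\inf\{x\ge0:\,F(x)\le y\}.
$$
Observe that $\int_0^{\bar\lambda}r(y)\,\d y=\bar F(0)$.

Fix $t$, and call $x>0$ \emph{free} if $t-x$ lies in none of the intervals $[v-r(y),v)$ with $v<t$. The free set consists of the idle times of an infinite server queue, initially empty, with arrival times $t-v$ and service times $r(y)$. Each $x$ is free with probability at least $p_0$. Let $\sigma_1<\sigma_2<\dots$ be the free arrival times. By the strong Markov property their gaps are independent and identically distributed in $(0,\infty]$, and by the compensation formula
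$$
\bar\lambda p_0x\le\EE\,\#\{j:\,\sigma_j\le x\}\le\bar\lambda x .
$$
By the elementary renewal theorem, the mean gap is at most $1/(\bar\lambda p_0)$. The first $\sigma_j$ larger than $x$ is $T_x=\sigma_1+\sum_j(\sigma_{j+1}-\sigma_j){\bf 1}_{\{\sigma_j\le x\}}$. Its law does not depend on $t$, and
$$
\EE T_x\le1/\bar\lambda+x/p_0 .
$$

If $T_x<t-s$, the paths issued from $t$ and from $t-x$ both sweep the point $t-T_x>s$, and they coincide from there on. Thus $|p(t-x,s)-p(t,s)|\le\PP(T_x\ge t-s)$. Since $T_x$ is non-decreasing in $x$,
$$
|k(t,s)|\le\rho(t-s):=\int_0^{\bar\lambda}\PP(T_{r(y)}\ge t-s)\,\d y,\qquad\|\rho\|_1\le1+\bar F(0)/p_0 .
$$

(ii) By (i) and Fubini's theorem, $y(t)=\int_0^tp(t,s)f(s)\,\d s$ satisfies $y'(t)=f(t)+\int_0^tk(t,s)f(s)\,\d s$. By the definition of $k$, this is $\LL y=f$. The bounds follow from $|y'|\le|f|+\rho*|f|$, and uniqueness from Gronwall's lemma.

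(iii) The limit exists by (i). Either $s\in V_t$, or exactly one used point has $v+\theta\le s<v$. By \eqref{comp},
$$
p(t,s)+\int_s^tp(t,v)\,Q_v(|\theta|\ge v-s)\,\d v=1,
$$
and dominated convergence gives \eqref{h}. Now let $\tilde h$ be any bounded solution of \eqref{h}, let $f\in L^1\cap L^\infty(0,\infty)$, and let $y$ be as in (ii). Then $y'\in L^1(0,\infty)$ and
$$
f(v)=y'(v)+\int_0^vQ_v(|\theta|\ge v-s)\,y'(s)\,\d s .
$$
Fubini's theorem gives $\int_0^\infty\tilde hf=\int_0^\infty y'$. As $f$ is arbitrary, this determines $\tilde h$.
\end{proof}

\section{Delays with infinite mean}\label{app:B}

\begin{proof}[Proof of Proposition \ref{P-inf}]
We show that $(\tau_t)$ is not tight, so that the remote past is never forgotten. Put $G(x)=Q(|\theta|>x)$, $\ell(x)=1+\int_0^xG$ and $x_j=2^jG(2^j)/\ell(2^j)$. Since $\ell(2^{j+1})\le(1+x_j)\ell(2^j)$ and $\ell$ is unbounded, $\sum x_j=\infty$.

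Let $I\subset[0,t]$ be an interval of length $y$. The variable
$$
|V_t\cap I|+\sum_{{\rm used},\ v\in I}\min(|\theta|,y)
$$
is at most $2y$, and it is at least $y$ when $I=[t-y,t]$. By \eqref{comp}, its mean lies between two constant multiples of $\ell(y)\,\EE|V_t\cap I|$. Hence
\begin{equation}\label{occ}
\EE|V_t\cap I|\le\frac{Cy}{\ell(y)},\qquad\EE|V_t\cap[t-y,t]|\ge\frac{cy}{\ell(y)} .
\end{equation}

Let $2\le i\le n$ and $t=2^n$. Let $B$ be the event that some used point has $v>2^i$ and $|\theta|>v/4$. By \eqref{comp} and \eqref{occ},
$$
\PP(B)\le\beta_{i,n}:=C_1\sum_{j=i}^{n-1}x_{j-2}
$$
for some constant $C_1$. Outside $B$, for $i\le j\le n$, the first position of the path in $(-\infty,2^j]$ is at least $\frac342^j$. The Markov property and \eqref{occ} with $y=2^{j-2}$ give
$$
\EE|V_t\cap[2^{j-1},2^j]|\ge c\,(1-\beta_{i,n})\,2^j/\ell(2^{j+1}).
$$
A used point with $v\le2^j$ and $|\theta|>2^{j+1}$ stops the path below $-2^i$, and this can happen only once. By \eqref{comp},
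$$
\PP(\tau_t<-2^i)\ge c\,(1-\beta_{i,n})\sum_{j=i}^nx_{j+1}.
$$

If $\limsup x_j>0$, take $n=i$, so that $\beta_{i,n}=0$, with $x_{i+1}$ bounded away from zero. If $x_j\to0$, take $i$ large and let $n$ be the first index with $\beta_{i,n}\ge1/4$. Then $\beta_{i,n}\le1/2$ and $\sum_{j=i}^nx_{j+1}\ge1/(8C_1)$. In both cases we obtain $\delta>0$ and increasing sequences $t_k,R_k\to\infty$ with $\PP(\tau_{t_k}<-R_k)\ge\delta$.

Choose a continuous non-decreasing function $\sigma>0$ with $\sigma(R_k)\ge k\,b(t_k)$, and set $u^0(\theta)=\N(0,\sigma(|\theta|)^2\,{\rm Id})$. Conditioning on $\Xi$ shows that, for every $M>0$, each ball of radius $Mb(t_k)$ has $u(t_k)$-mass at most $1-\delta+C(M/k)^N$. So no centring makes the rescaled sequence tight.
\end{proof}

\end{document}
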